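\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\DQ}{DQ}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Quantization of transverse holomorphic symplectic manifolds]
{Deformation quantization of transverse holomorphic symplectic manifolds:
a short proof of the classification}
\author{Claude}
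\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung, Yau and Ye showed that the deformation quantizations of an admissible
transverse holomorphic symplectic manifold $(M,\Omega)$ are determined by their
noncommutative periods and are parametrized by
\[
\hbar H^2\bigl(F_1\Omega^*(M,\CC),d\bigr)[[\hbar]].
\]
We give a short, self-contained proof. We embed each quantization directly into
the Weyl bundle and show that the embedding is unique up to gauge. The
classification then reduces to one linear equation for each power of $\hbar$.
No jet bundles, Hochschild cohomology, non-abelian cohomology or Harish-Chandra
torsors are used.
\end{abstract}

\maketitle

\section{Introduction}

The support of a coisotropic A-brane \cite{KO} carries a closed complex $2$-form
which is holomorphic symplectic transversally to a foliation. With brane
quantization \cite{GW} in view, Leung--Yau--Ye \cite{LYY} recently classified the
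deformation quantizations of such manifolds under a cohomological hypothesis.
Their theorem extends that of Nest--Tsygan \cite{NT} for complex manifolds, whose
algebraic counterpart is due to Bezrukavnikov--Kaledin \cite{BK}. Each of the
three proofs begins by developing a good deal of formal geometry. This paper
gives a proof in which Taylor's formula in a chart takes the place of that
preparation.

\subsection{The main results}
\quad\par
Let $(M,\Omega)$ be a transverse holomorphic symplectic manifold. Let $\cO$ be
the sheaf of smooth functions killed by $A=\ker\Omega$, and let
$F_1\Omega^*(M,\CC)$ be the complex of forms whose restriction to $A$ is zero.
Write $\DQ(M,\Omega)$ for the set of equivalence classes of deformation
quantizations. A Fedosov connection $\theta$ on the Weyl bundle has a sheaf
$\cW_\theta$ of flat sections and a closed curvature form $R(\theta)$. These
notions are recalled in Sections \ref{sec:dq} and \ref{sec:taylor}.

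\begin{theorem}[cf.\ {\cite[Theorem 1.1 and Section 4.4]{LYY}}]\label{thm:A}
For every Fedosov connection $\theta$, the sheaf $\cW_\theta$ is a deformation
quantization. Every deformation quantization $\cA$ is equivalent to some
$\cW_\theta$, and $\per(\cA):=[R(\theta)]$ gives a well-defined map
\[
\per:\DQ(M,\Omega)\longrightarrow-[\Omega]+\hbar H^2(M,\CC)[[\hbar]].
\]
\end{theorem}

This is the \emph{noncommutative period map}. Let
$r_i:H^i(M,\CC)\to H^i(M,\cO)$ be the natural maps. One calls $(M,\Omega)$
\emph{admissible} if $r_1$ and $r_2$ are surjective. Put $K=\ker r_2$, choose any
linear projection $P$ of $H^2(M,\CC)$ onto $K$, and set
\[
\per_P:=P\circ(\per+[\Omega]):\DQ(M,\Omega)\longrightarrow\hbar K[[\hbar]].
\]

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{LYY}}]\label{thm:B}
\leavevmode
\begin{enumerate}
\item \textbf{Existence.} If $r_2$ is surjective, then $\per_P$ is surjective.
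In particular, $(M,\Omega)$ has a deformation quantization.
\item \textbf{Classification.} If $r_1$ is surjective, then $\per_P$ is injective
and $K\cong H^2(F_1\Omega^*(M,\CC),d)$.
\end{enumerate}
Hence, for admissible $(M,\Omega)$, the map $\per$ is injective, and
$c\mapsto P(c+[\Omega])$ is a bijection from its image to
$\hbar H^2(F_1\Omega^*(M,\CC),d)[[\hbar]]$.
\end{theorem}

The outside results used in the proofs are Nirenberg's complex Frobenius theorem,
the holomorphic Darboux theorem, and the Poincar\'e and Dolbeault lemmas. The
construction of modules in \cite[Theorem 1.3]{LYY} is a separate result and is
not considered here.

\subsection{Relation to existing proofs}
\quad\par
The problem has two parts, and we shorten both.

The first is to pass between sheaves of algebras and connections. In
\cite{LYY}, following \cite{NT}, this is done by constructing jet bundles with
their Grothendieck connections, prolonging star products and equivalences to
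them, and trivializing a non-abelian \v{C}ech cocycle. In \cite{BK} it is done
with torsors over Harish-Chandra pairs. We consider instead algebra morphisms
from the quantization itself to the Weyl bundle, which we call \emph{Taylor
maps}. Locally such a map is determined by finitely many sections satisfying the
canonical commutation relations, so any two differ by a unique gauge
transformation. This single observation produces the Fedosov connection of a
quantization, shows that the period is well defined, and shows that all
isomorphisms are given by differential operators.

The second part is to classify the connections. The inductions of \cite{LYY,NT}
use the weight in the Weyl algebra together with the type of a form. A scalar
form is then spread over several steps, and its components have to be followed
separately. We use powers of $\hbar$ alone. Every step is then a linear equation
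in one fixed complex, which computes $H^*(M,\cO)$. Admissibility says exactly
that the cocycles of degrees $1$ and $2$ in this complex are scalar up to
coboundaries.

The ingredients have precedents; our contribution is the shorter route through
them. The Weyl bundle and the homotopy in Lemma \ref{lem:resolution} are
Fedosov's \cite{Fed}. Taylor maps are a sheaf version of Xu's quantum exponential
maps \cite[Section 3]{Xu}, which Xu showed to be equivalent to Fedosov
connections on real symplectic manifolds. Xu obtains them from the jets of a
global star product, whereas our quantizations have star products only locally.
The local model of a Taylor map appears in \cite{OMY}. Our cutoff argument is a
case of the softness of non-abelian sheaves used by Deligne \cite{Del}. Lifting
one power of $\hbar$ at a time is the strategy of \cite{BK}, and
Cattaneo--Felder--Tomassini \cite[Lemma 4.5]{CFT} apply it to connections when
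the second cohomology vanishes. Lemma \ref{lem:moyal} is well known, and the
symmetrization map in its proof is also used in \cite{DB}. For
Corollary \ref{cor:differential} on complex manifolds, see
\cite[Section 2.2]{KS}.

\subsection{Organization and notation}
\quad\par
Section \ref{sec:dq} gives the definitions and the local normal form.
Section \ref{sec:taylor} treats Taylor maps, and Section \ref{sec:main} proves
the two theorems. Section \ref{sec:example}, which is not needed for the proofs,
recovers the refined existence statement \cite[Theorem 4.15]{LYY}. It also shows
by an example that the uniqueness clause of that statement requires a further
hypothesis.

Manifolds are second countable, algebra morphisms are unital, and repeated
indices are summed. The letter $I$ denotes a multi-index. In an algebra without
$\hbar$-torsion which is commutative modulo $\hbar$, we write
\[
\{a,b\}=\ad_a(b):=\hbar^{-1}(ab-ba).
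\]

\section{Deformation quantizations and their local form}\label{sec:dq}

Subsection \ref{ss:charts} fixes the charts in which we compute.
Subsection \ref{ss:dq} recalls the definition of a deformation quantization and
shows that each one is locally a Moyal algebra.

\subsection{Transverse holomorphic symplectic manifolds}\label{ss:charts}
\quad\par
A closed complex $2$-form $\Omega$ of constant rank on $M$ is \emph{transverse
holomorphic symplectic} if its kernel $A$, which is involutive, satisfies
$A+\overline A=T_\CC M$. Nirenberg's theorem \cite{Nir} states that such a
distribution is spanned by the $\partial/\partial x^a$ and
$\partial/\partial\bar z^i$ in suitable local coordinates $(x,z)$, with $x$ real
and $z$ complex. Then $\Omega$ is a holomorphic symplectic form in $z$ alone. By
the holomorphic Darboux theorem we may arrange that
\[
\Omega=\tfrac12\Omega_{ij}\,dz^i\wedge dz^j\qquad\text{with $\Omega_{ij}$ constant.}
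\]
A \emph{chart} will mean such a coordinate system whose range is the product of a
ball and a polydisc, possibly of infinite radii. On a chart $U$, the algebra
$\cO(U)$ consists of the holomorphic functions of $z$. Its Poisson bracket is
$\{f,g\}=\Omega^{ij}\partial_if\,\partial_jg$, where
$\partial_i=\partial/\partial z^i$ and $(\Omega^{ij})=(\Omega_{ij})^{-1}$.

Let $(\Omega_A^*(M),d_A)$ be the complex of sections of $\bigwedge^*A^*$, that
is, the quotient of the de Rham complex by $F_1\Omega^*(M,\CC)$. On a chart,
contracting the ball gives a homotopy equivalence with the Dolbeault complex of
the polydisc, which is exact in positive degrees. So $\Omega_A^*(M)$ computes
$H^*(M,\cO)$, the maps $r_i$ are induced by restriction to $A$, and
\begin{equation}\label{eq:acyclic}
H^i(U,\cO)=H^i(U,\CC)=0\qquad\text{for every chart $U$ and all $i>0$.}
\end{equation}
We also obtain the exact sequence
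\begin{equation}\label{eq:les}
H^1(M,\CC)\xrightarrow{r_1}H^1(M,\cO)\to H^2(F_1\Omega^*(M,\CC),d)\to
H^2(M,\CC)\xrightarrow{r_2}H^2(M,\cO).
\end{equation}

\subsection{Deformation quantizations}\label{ss:dq}
\quad\par
All differential and bidifferential operators on $\cO$ are taken in the variables
$z$, with coefficients in $\cO$. A \emph{star product} is an associative
$\CC[[\hbar]]$-bilinear product on $\cO[[\hbar]]$, with unit $1$, of the form
$f\star g=fg+\sum_{k\ge1}\hbar^kC_k(f,g)$, where the $C_k$ are bidifferential and
$C_1(f,g)-C_1(g,f)$ is the Poisson bracket. Each chart carries the \emph{Moyal
product}
\begin{equation}\label{eq:moyal}
f\star_zg=\exp\Bigl(\tfrac\hbar2\,\Omega^{ij}\tfrac{\partial}{\partial z^i}
\tfrac{\partial}{\partial w^j}\Bigr)f(z)g(w)\Big|_{w=z}.
\end{equation}

Consider sheaves $\cA$ of $\CC[[\hbar]]$-algebras equipped with a morphism
$\psi:\cA\to\cO$. For $(\cO[[\hbar]],\star)$ we take $\psi$ to be reduction
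modulo $\hbar$. \emph{Isomorphisms} are always required to commute with $\psi$.
A map of $\cO[[\hbar]]$ to itself is \emph{differential} if it equals
$\Id+\sum_{k\ge1}\hbar^kT_k$ for differential operators $T_k$.

\begin{definition}[{\cite[Section 3.4]{LYY}}]
A \emph{deformation quantization} of $(M,\Omega)$ is a pair $(\cA,\psi)$ with a
maximal atlas of local isomorphisms onto sheaves $(\cO[[\hbar]],\star)$ whose
transition maps are differential. An \emph{equivalence} is an isomorphism which
is differential when read in the atlases.
\end{definition}

Flatness and $\hbar$-adic completeness, which \cite{LYY} also lists, follow from
the existence of the atlas.

\begin{lemma}\label{lem:moyal}
For every star product $\star$ on a chart $U$ there is a differential isomorphism
$Q:(\cO|_U[[\hbar]],\star_z)\to(\cO|_U[[\hbar]],\star)$.
\end{lemma}

\begin{proof}
We first find $Z^i\in z^i+\hbar\cO(U)[[\hbar]]$ with $\{Z^i,Z^j\}=\Omega^{ij}$
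for the bracket of $\star$. Start with $Z^i=z^i$, and suppose that
$\{Z^i,Z^j\}\equiv\Omega^{ij}+\hbar^kc^{ij}$ modulo $\hbar^{k+1}$, where $k\ge1$.
The operators $\partial^i=\Omega^{ij}\partial_j$ are the partial derivatives of a
linear coordinate system, and the Jacobi identity gives
$\partial^ic^{jl}+\partial^jc^{li}+\partial^lc^{ij}=0$. By the holomorphic
Poincar\'e lemma, $c^{ij}=\partial^ib^j-\partial^jb^i$ with $b^i\in\cO(U)$.
Replacing $Z^i$ by $Z^i-\hbar^kb^i$ removes the error of order $k$, and we pass
to the limit.

The algebra $(\CC[z,\hbar],\star_z)$ is presented over $\CC[\hbar]$ by the
relations $[z^i,z^j]=\hbar\Omega^{ij}$. So $z^i\mapsto Z^i$ defines an algebra
morphism $Q$ from it to $(\cO(U)[[\hbar]],\star)$. Expanding a polynomial $f$ at
each point $p\in U$ gives
\begin{equation}\label{eq:Q}
Qf=\sum_I\frac{q_I}{I!}\,\partial_If,\qquad
q_I(p):=Q\bigl((z-z(p))^I\bigr)(p),
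\end{equation}
and $q_I\in\cO(U)[[\hbar]]$ by the binomial formula.

Fix $k\ge1$, and let $m$ bound the orders of $C_1,\dots,C_k$. The monomial
$(z-z(p))^I$ is the average, over all orderings, of the Moyal products of its
linear factors. Hence its image under $Q$ is an average of products of $|I|$
operators
\[
(Z^i-z^i(p))\star(\,\cdot\,)=(z^i-z^i(p))+\hbar L^i,
\]
applied to $1$. The first summand raises the order of vanishing at $p$ by one.
Modulo $\hbar^k$, the second lowers it by at most $m$ and occurs at most $k-1$
times. So $q_I\equiv0$ modulo $\hbar^k$ whenever $|I|>(k-1)(m+1)$. Thus
\eqref{eq:Q} extends $Q$ to a differential map, which is therefore invertible.
Finally, $Q(f\star_zg)$ and $Qf\star Qg$ are series of bidifferential operators
which agree on polynomials, so they are equal.
\end{proof}

\section{Taylor maps and Fedosov connections}\label{sec:taylor}

Subsections \ref{ss:weyl} and \ref{ss:conn} recall the Weyl bundle and its
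connections. Subsection \ref{ss:taylor} embeds every deformation quantization
into the Weyl bundle.

\subsection{The Weyl bundle}\label{ss:weyl}
\quad\par
Put $B=T_\CC M/A$, $S=\widehat{\Sym}(B^*)$ and $W=S[[\hbar]]$. The same letters
denote the sheaves of smooth sections. In a chart, sections of $W$ are power
series in $\hbar$ and $u^i$ with smooth coefficients, where $u^i$ stands for
$dz^i\in B^*$. The product $*$ of $W$ is given by \eqref{eq:moyal} in the
variables $u$. We extend the product and the bracket to $W$-valued forms with the
usual signs. A form is \emph{scalar} if it does not involve $u$. Since
$\{u^i,\,\cdot\,\}=\Omega^{ij}\partial/\partial u^j$, a form is scalar if and
only if it commutes with all $u^i$, and then it is central.

Give $u^i$ weight $1$ and $\hbar$ weight $2$, and let $W_{(k)}$ be the part of
weight at least $k$. The product preserves weight and the bracket lowers it
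by $2$.

\medskip\noindent\textbf{Convention.}
Everything from here through Proposition \ref{prop:taylor} has a \emph{classical}
version, obtained by setting $\hbar=0$. In it, $W$ is replaced by the Poisson
algebra $S=W/\hbar W$, and $\cA$ and $(\cO[[\hbar]],\star_z)$ are replaced by the
Poisson algebra $\cO$. In both versions, morphisms preserve the product and the
bracket. The proofs apply to both without change.
\medskip

A \emph{gauge transformation} is a $C^\infty[[\hbar]]$-linear automorphism $g$ of
$W$ such that $g-\Id$ raises weight. These form a group, and on a chart $g$ is
determined by the sections $gu^i$. Every section $s$ of $W_{(3)}$ gives a gauge
transformation $g_s:=\exp(\ad_s)$.

\begin{lemma}\label{lem:ccr}
On an open subset of a chart, let $y^i\in u^i+W_{(2)}$ satisfy
$\{y^i,y^j\}=\Omega^{ij}$. Then there is a unique section $s$ of $W_{(3)}$ with
$s|_{u=0}=0$ and $g_su^i=y^i$. Consequently, every gauge transformation over any
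open subset of $M$ is of the form $g_s$.
\end{lemma}

\begin{proof}
Let $k\ge2$, and suppose the terms of $s$ of weight at most $k$ have been chosen
so that $y^i-g_su^i\in W_{(k)}$. Let $v^i$ be the part of weight $k$ of this
difference. The $y^i$ and the $g_su^i$ satisfy the same commutation relations.
Comparing them in weight $k-1$ gives $\{u^i,v^j\}=\{u^j,v^i\}$. By the Poincar\'e
lemma for polynomials in $u$, there is a unique $s'$ of weight $k+1$ with
$s'|_{u=0}=0$ and $\{s',u^i\}=v^i$. Since
$g_{s+s'}u^i\equiv g_su^i+\{s',u^i\}$ modulo $W_{(k+1)}$, this $s'$ is the one
and only valid choice for the next term. For the last assertion take $y^i=gu^i$;
the local sections $s$ glue by uniqueness.
\end{proof}

\subsection{Fedosov connections}\label{ss:conn}
\quad\par
The $B^*$-valued $1$-form $\tilde\Omega=\Omega_{ij}\,dz^i\,u^j$ is globally
defined, and
\[
\ad_{\tilde\Omega}=\delta:=dz^i\wedge\tfrac{\partial}{\partial u^i},\qquad
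\tfrac12\{\tilde\Omega,\tilde\Omega\}=-\Omega.
\]
Fix a connection $\nabla$ on $B$ which preserves $\Omega$ and is torsion-free,
that is, $\nabla\tilde\Omega=0$. One is obtained by patching the trivial
connections $d$ of the charts with a partition of unity. On a chart, $\nabla$
acts on $W$ as $d+\ad_\Gamma$ with $\Gamma$ quadratic in $u$. Its curvature
$R^\nabla=d\Gamma+\frac12\{\Gamma,\Gamma\}$ is a global form satisfying
$\nabla^2=\ad_{R^\nabla}$ and $\nabla R^\nabla=0$. These identities say that
$\Omega^*(M,W)\oplus\CC\nabla$ is a graded Lie algebra if we give $\nabla$ degree
$1$ and set $\{\nabla,a\}=\nabla a$ and $\{\nabla,\nabla\}=2R^\nabla$.

\begin{definition}
A \emph{Weyl connection} is an element $\theta=\nabla+\gamma$ of this Lie algebra
with $\gamma\in-\tilde\Omega+\Omega^1(M,W_{(2)})$. Its covariant derivative and
curvature are
\[
D_\theta=\{\theta,\,\cdot\,\},\qquad
R(\theta)=\tfrac12\{\theta,\theta\}=R^\nabla+\nabla\gamma+\tfrac12\{\gamma,\gamma\}.
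\]
It is a \emph{Fedosov connection} if $R(\theta)$ is scalar.
\end{definition}

The operator $D_\theta$ is a derivation of the product and of the bracket, and it
equals $d$ on scalar forms. The Jacobi identity and bilinearity give
\begin{equation}\label{eq:identities}
D_\theta^2=\ad_{R(\theta)},\qquad D_\theta R(\theta)=0,\qquad
R(\theta+\xi)=R(\theta)+D_\theta\xi+\tfrac12\{\xi,\xi\}.
\end{equation}
So if $\theta$ is Fedosov, then $D_\theta^2=0$ and $R(\theta)$ is closed. Looking
at weight $0$ shows that $R(\theta)\equiv-\Omega$ modulo $\hbar$.

The series $g_s=\exp(\ad_s)$ defines an automorphism of the whole Lie algebra,
which preserves the set of Weyl connections and fixes scalar forms. Hence, for
$\theta$ Fedosov and $\alpha\in\hbar\Omega^1(M,\CC)[[\hbar]]$, the connection
$\theta'=g_s\theta+\alpha$ is Fedosov, with
\begin{equation}\label{eq:gauge}
D_{\theta'}=g_sD_\theta g_s^{-1},\qquad R(\theta')=R(\theta)+d\alpha.
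\end{equation}

\begin{remark}\label{rem:normalization}
Write the part of $\gamma$ of weight $2$ as $q+\hbar\beta$, with $q$ quadratic in
$u$ and $\beta$ scalar. In \cite{LYY} it is also required to vanish on $A$. This
gives the same operators $D_\theta$ and the same classes $[R(\theta)]$. Indeed,
the part of $R(\theta)$ of weight $1$ is $-\delta q$, so $\delta q=0$.
Contracting with $v\in A$ gives $\delta(q(v))=0$, whence $q(v)=0$. The term
$\hbar\beta$ can be dropped by \eqref{eq:gauge}.
\end{remark}

Let $\sigma:\Omega^*(M,W)\to\Omega_A^*(M)$ be the map which sets $u=\hbar=0$ and
restricts to $A$. Let $\cW_\theta\subset W$ be the sheaf of $D_\theta$-flat
sections. If $a$ is flat, and $f$ and $a_1$ are its parts of weight $0$ and $1$,
then the equation $D_\theta a=0$ in weight $0$ reads $df=\delta a_1$. Therefore
\begin{equation}\label{eq:flat}
f=\sigma(a)\in\cO\qquad\text{and}\qquad a\equiv f+u^i\partial_if\pmod{W_{(2)}}.
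\end{equation}
We equip $\cW_\theta$ with $\psi=\sigma$.

On a chart, $\theta_z:=\nabla-\Gamma-\tilde\Omega$ is a Fedosov connection with
covariant derivative $d-\delta$ and curvature $-\Omega$. Comparing coefficients
in $da=\delta a$ shows that its flat sections are exactly the Taylor series
\[
t_z(f):=f(z+u)=\sum_I\frac{u^I}{I!}\,\partial_If,\qquad f\in\cO[[\hbar]].
\]
As $t_z$ turns $\partial/\partial z^i$ into $\partial/\partial u^i$, it is an
isomorphism $(\cO[[\hbar]],\star_z)\to\cW_{\theta_z}$.

\subsection{Taylor maps}\label{ss:taylor}
\quad\par
Let $(\cA,\psi)$ be a deformation quantization.

\begin{definition}
A \emph{Taylor map} is a morphism $\phi:\cA\to W$ of sheaves of
$\CC[[\hbar]]$-algebras such that $\phi(a)\equiv f+u^i\partial_if$ modulo
$W_{(2)}$ for every local section $a$, where $f=\psi(a)$.
\end{definition}

The condition does not depend on the chart, since $u^i\partial_if$ is the section
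$df$ of $B^*$. Gauge transformations carry Taylor maps to Taylor maps. By
Lemma \ref{lem:moyal} we may locally identify $\cA$ with
$(\cO[[\hbar]],\star_z)$, and then $t_z$ is a Taylor map. We write $Z^i$ for the
section of $\cA$ corresponding to $z^i$.

\begin{proposition}\label{prop:taylor}
\leavevmode
\begin{enumerate}
\item If $\phi,\phi'$ are Taylor maps over an open set, then $\phi'=g\phi$ for a
unique gauge transformation $g$.
\item There is a Taylor map over $M$.
\item For each Taylor map $\phi$ there is a Weyl connection $\theta$ with
$D_\theta\circ\phi=0$, unique up to adding an element of
$\hbar\Omega^1(M,\CC)[[\hbar]]$. It is Fedosov, and $\phi:\cA\to\cW_\theta$ is an
isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Because of the uniqueness claim, we may work locally. The sections
$y^i=\phi(Z^i)-z^i$ satisfy the hypothesis of Lemma \ref{lem:ccr}, and so do
those defined by $\phi'$. So there is a unique $g$ with $g\phi(Z^i)=\phi'(Z^i)$.
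Replacing $\phi$ by $g\phi$, we must show that two Taylor maps which agree on the
$Z^i$ are equal.

Fix a point $p$, and put $\Delta(a)=(\phi(a)-\phi'(a))(p)$ for germs $a\in\cA_p$.
Expanding $\psi(a)$ at $p$ and lifting, we can write
\[
a=c+(Z^i-z^i(p))\,a_i+\hbar b,\qquad c\in\CC,\quad a_i,b\in\cA_p.
\]
Then $\Delta(a)=y^i(p)*\Delta(a_i)+\hbar\Delta(b)$. So if $\Delta$ takes values
in $W_{(k)}$, it takes values in $W_{(k+1)}$. Hence $\Delta=0$.

(2) Choose a cover of $M$ by relatively compact open sets $V_1,V_2,\dots$, and
Taylor maps $\phi_k$ on open sets $U_k\supset\overline{V_k}$. Suppose $\phi$ is a
Taylor map on an open neighbourhood $Y$ of
$C=\overline{V_1}\cup\dots\cup\overline{V_{k-1}}$. By (1) and
Lemma \ref{lem:ccr}, $\phi=g_s\phi_k$ on $Y\cap U_k$. Take a smooth function
$\chi$ supported in $Y$ and equal to $1$ on an open set $Y'\supset C$. Then
$\chi s$ extends by zero to $U_k$, and $g_{\chi s}\phi_k$ agrees with $\phi$ on
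$Y'\cap U_k$. Together they define a Taylor map on $Y'\cup U_k$. This step
changes nothing on $V_1\cup\dots\cup V_{k-1}$, so induction on $k$ gives a Taylor
map on $M$.

(3) Locally $\phi=g_st_z$ by (1), and then $g_s\theta_z$ is a Fedosov connection
whose sheaf of flat sections is the isomorphic image of $\phi$. Any other Weyl
connection annihilating $\phi(\cA)$ differs from it by a $1$-form commuting with
all $\phi(Z^i)=z^i+g_su^i$. Such a form is scalar, and it is divisible by $\hbar$
because its weight is at least $2$. Now patch the local connections with a
partition of unity. The result differs locally from $g_s\theta_z$ by a scalar
form, so it has the stated properties.
\end{proof}

\begin{corollary}\label{cor:differential}
Every isomorphism $T:(\cO[[\hbar]],\star)\to(\cO[[\hbar]],\star')$ over an open
set is differential. Hence a pair $(\cA,\psi)$ locally isomorphic to such sheaves
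is a deformation quantization in exactly one way, and every isomorphism of
deformation quantizations is an equivalence.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:moyal}, where the bounds on the orders depend only on the
orders of the $C_k$, we may assume that $\star=\star'=\star_z$ on a chart. Then
$t_zT$ is a Taylor map, so $t_zT=gt_z$ for a gauge transformation $g$. Setting
$u=0$ gives
\[
Tf=\sum_I\frac{(gu^I)|_{u=0}}{I!}\,\partial_If.
\]
Since $gu^I\in W_{(|I|)}$, only terms with $|I|\le2k$ contribute to the
coefficient of $\hbar^k$. Taking $f=z^I$ shows, by induction on $|I|$, that
$(gu^I)|_{u=0}\in\cO[[\hbar]]$.
\end{proof}

\section{Existence and classification}\label{sec:main}

Subsection \ref{ss:classical} treats Fedosov connections modulo $\hbar$.
Subsection \ref{ss:lifting} adds the powers of $\hbar$ one at a time, and
Subsection \ref{ss:proofs} deduces the theorems.

\subsection{The classical limit}\label{ss:classical}
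\quad\par
For a classical Fedosov connection $\theta_0$ we write $D_0=D_{\theta_0}$.

\begin{lemma}\label{lem:resolution}
The surjection $\sigma:(\Omega^*(M,S),D_0)\to(\Omega_A^*(M),d_A)$ is a cochain
map with acyclic kernel, and the same holds over every open subset. Thus
$(\Omega^*(M,S),D_0)$ computes $H^*(M,\cO)$, and the inclusion of the scalar
forms induces the maps $r_i$.
\end{lemma}

\begin{proof}
We have $D_0=\nabla-\delta+\ad_\xi$, where $\xi$ has degree at least $2$ in $u$.
So $\sigma D_0=d_A\sigma$, and $D_0+\delta$ does not lower the degree in $u$.
Choose a splitting $T_\CC M=A\oplus B$, and put $\kappa=u^i\iota_{v_i}$, where
$v_i\in B$ is the frame dual to $dz^i$. This operator is globally defined and
takes values in $\ker\sigma$. The derivation $N=\delta\kappa+\kappa\delta$ counts
the factors $u^i$ and $dz^i$, so it is invertible on $\ker\sigma$. The operator
$D_0\kappa+\kappa D_0$ is the sum of $-N$ and an operator raising the degree in
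$u$. By the geometric series it is also invertible on $\ker\sigma$. A complex
with a null-homotopic automorphism is acyclic.
\end{proof}

\begin{lemma}\label{lem:classical}
Classical Fedosov connections exist. Any two are related by
$\theta_0'=g_s\theta_0$ for a section $s$ of $S$ of weight at least $3$.
\end{lemma}

\begin{proof}
Existence is the classical version of Proposition \ref{prop:taylor}(2) and (3).
Given $\theta_0$, Lemma \ref{lem:resolution} in degree $0$ shows that
$\sigma:\cW_{\theta_0}\to\cO$ is bijective. By \eqref{eq:flat} it preserves the
bracket as well as the product, and its inverse $\phi$ is a classical Taylor map.
Define $\phi'$ likewise from $\theta_0'$. Then $\phi'=g_s\phi$ for some $s$, by
Proposition \ref{prop:taylor}(1) and Lemma \ref{lem:ccr}. Both $\theta_0'$ and
$g_s\theta_0$ annihilate the image of $\phi'$, so they are equal by
Proposition \ref{prop:taylor}(3).
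\end{proof}

\subsection{Induction on the power of $\hbar$}\label{ss:lifting}
\quad\par
Let $\theta$ be a Weyl connection whose reduction $\theta_0$ modulo $\hbar$ is
Fedosov. For $k\ge1$ and $\eta\in\Omega^1(M,S)$, the identities
\eqref{eq:identities} give
\begin{equation}\label{eq:linear}
R(\theta+\hbar^k\eta)\equiv R(\theta)+\hbar^kD_0\eta\pmod{\hbar^{k+1}}.
\end{equation}

\begin{proposition}\label{prop:existence}
If $r_2$ is surjective, then for all $c_1,c_2,\ldots\in K$ there is a Fedosov
connection $\theta$ with $P[R(\theta)+\Omega]=\sum_{k\ge1}\hbar^kc_k$.
\end{proposition}

\begin{proof}
Start with a classical Fedosov connection $\theta=\theta_0$, viewed as a Weyl
connection on $W$. Write $R(\theta)=-\Omega+\sum_{j\ge1}\hbar^jR_j$. Suppose that
for $1\le j<k$ the form $R_j$ is scalar and closed, with $P[R_j]=c_j$. Then the
coefficient of $\hbar^k$ in $D_\theta R(\theta)=0$ gives $D_0R_k=0$. By
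Lemma \ref{lem:resolution} and the surjectivity of $r_2$, there is a closed
scalar form $\omega$ which is $D_0$-cohomologous to $R_k$. We are free to change
$[\omega]$ by any element of $K$, so we arrange that $P[\omega]=c_k$. Write
\[
\omega=R_k+D_0\eta.
\]
By \eqref{eq:linear}, replacing $\theta$ by $\theta+\hbar^k\eta$ replaces $R_k$
by $\omega$ and keeps the earlier coefficients. The $\hbar$-adic limit is the
required connection.
\end{proof}

\begin{proposition}\label{prop:uniqueness}
Suppose that $r_1$ is surjective. If $\theta,\theta'$ are Fedosov connections
with $P[R(\theta)]=P[R(\theta')]$, then $D_{\theta'}=gD_\theta g^{-1}$ for a
gauge transformation $g$. In particular, $\cW_\theta\cong\cW_{\theta'}$.
\end{proposition}

\begin{proof}
We modify $\theta$ by the moves \eqref{eq:gauge}, which preserve $[R(\theta)]$.
By Lemma \ref{lem:classical}, with $s$ viewed as a section of $W_{(3)}$, we may
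assume that $\theta\equiv\theta'$ modulo $\hbar$.

Suppose that $\theta'\equiv\theta+\hbar^k\eta$ modulo $\hbar^{k+1}$, where
$k\ge1$. By \eqref{eq:linear}, $D_0\eta$ is the coefficient of $\hbar^k$ in
$R(\theta')-R(\theta)$. So it is a closed scalar form whose class is killed by
$P$. Being $D_0$-exact, it also has its class in $K$. Hence $D_0\eta=d\beta$ for
a scalar $1$-form $\beta$. Now $\eta-\beta$ is $D_0$-closed, so
Lemma \ref{lem:resolution} and the surjectivity of $r_1$ give
\[
\eta=\alpha-D_0s,\qquad\alpha\in\Omega^1(M,\CC),\quad s\in\Gamma(M,S).
\]
After absorbing the differential of the scalar part of $s$ into $\alpha$, we have
$\hbar^ks\in\Gamma(M,W_{(3)})$. Then
\[
g_{\hbar^ks}\theta+\hbar^k\alpha\equiv\theta+\hbar^k(\alpha-D_0s)
\equiv\theta'\pmod{\hbar^{k+1}}.
\]
Replace $\theta$ by the left-hand side and continue. Since
$g_{\hbar^ks}\equiv\Id$ modulo $\hbar^k$, the successive compositions converge to
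a gauge transformation $g$, and $D_{\theta'}=gD_\theta g^{-1}$ for the original
$\theta$ by \eqref{eq:gauge}.
\end{proof}

\subsection{Proofs of the main theorems}\label{ss:proofs}
\quad\par

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\theta$ be a Fedosov connection. By \eqref{eq:acyclic},
Proposition \ref{prop:uniqueness} applies on any chart $U$ to $\theta|_U$ and
$\theta_z$. So $\cW_\theta|_U\cong(\cO|_U[[\hbar]],\star_z)$, and $\cW_\theta$ is
a deformation quantization by Corollary \ref{cor:differential}. By
Proposition \ref{prop:taylor}(2) and (3), every deformation quantization $\cA$ is
isomorphic, hence equivalent, to some $\cW_\theta$.

Let $\phi:\cA\to\cW_\theta$ and $\phi':\cA\to\cW_{\theta'}$ be two equivalences.
They are Taylor maps by \eqref{eq:flat}, so $\phi'=g_s\phi$ for some $s$. By
Proposition \ref{prop:taylor}(3), $\theta'=g_s\theta+\alpha$ with $\alpha$
scalar. Then \eqref{eq:gauge} gives $[R(\theta')]=[R(\theta)]$.
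\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:A}, every class in $\DQ(M,\Omega)$ is represented by some
$\cW_\theta$, and $\per_P(\cW_\theta)=P[R(\theta)+\Omega]$ for every Fedosov
connection $\theta$. So (1) is Proposition \ref{prop:existence}. If $r_1$ is
surjective, then $\per_P$ is injective by Proposition \ref{prop:uniqueness} and
Corollary \ref{cor:differential}, and \eqref{eq:les} identifies $K$ with
$H^2(F_1\Omega^*(M,\CC),d)$. The final assertion follows from (1) and (2).
\end{proof}

\section{Prescribed curvature and an example}\label{sec:example}

The existence theorem is stated in \cite[Theorem 4.15]{LYY} at the level of
forms. Subsection \ref{ss:forms} reads this version off from the proof above, and
Subsection \ref{ss:example} examines its uniqueness clause.

\subsection{Prescribing the curvature form}\label{ss:forms}
\quad\par
Assume that $r_2$ is surjective, and fix a linear right inverse $j$ of it. For
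each $d_A$-closed $\tau\in\Omega_A^2(M)$ choose a closed form $\Lambda_\tau$
representing $j[\tau]$, with $\Lambda_0=0$, and extend this choice coefficientwise
to power series. Let
$\Lambda=\sum_{k\ge1}\hbar^k\Lambda^{(k)}\in\hbar F_1\Omega^2(M,\CC)[[\hbar]]$ be
closed. The statement is that some Fedosov connection, normalized as in
Remark \ref{rem:normalization}, satisfies
\begin{equation}\label{eq:prescribed}
R(\theta)=-\Omega+\Lambda+\Lambda_\tau
\qquad\text{for a $d_A$-closed }\tau\in\hbar^2\Omega_A^2(M)[[\hbar]].
\end{equation}
To obtain it, make the following choices in the proof of
Proposition \ref{prop:existence}. At the first step $R_1=0$, because the bracket
of $W$ is even in $\hbar$. Take $\omega=\Lambda^{(1)}$, which lies in
$\ker\sigma$. By Lemma \ref{lem:resolution} we can take $\eta\in\ker\sigma$, and
this gives the normalization. At the step $k\ge2$, take $\tau_k=\sigma(R_k)$ and
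$\omega=\Lambda^{(k)}+\Lambda_{\tau_k}$.

The last sentence of \cite[Theorem 4.15]{LYY} asserts that $\Lambda$ determines
$[\tau]$. This holds when $r_1$ is also surjective, which is the case used in the
classification there. Indeed, let $P$ be the projection along the image of $j$.
Then \eqref{eq:prescribed} gives $\per_P(\cW_\theta)=[\Lambda]$. By
Theorem \ref{thm:B}(2) this determines $[R(\theta)]$, and hence
$[\tau]=r_2[R(\theta)]$. Surjectivity of $r_2$ alone is not enough, as we now
show.

\subsection{Example: a flat bundle over a surface}\label{ss:example}
\quad\par
Let $\Sigma$ be a closed oriented surface of genus two, and let
$a_1,b_1,a_2,b_2$ be standard generators of $\pi_1(\Sigma)$. Let $b_1,b_2$ act
trivially on $\CC^2$, with coordinates $(z^1,z^2)=(z,w)$, and let $a_1,a_2$ act by
\[
h_1(z,w)=(2z,w/2),\qquad h_2(z,w)=(z,z+w).
\]
Let $M$ be the total space of the resulting flat bundle $E\to\Sigma$, with
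$\Omega=dz\wedge dw$ in flat trivializations.

We claim that $r_2$ is bijective. By \eqref{eq:acyclic} and the Leray spectral
sequence, $H^2(M,\cO)$ is the second cohomology of $\Sigma$ with coefficients in
the local system of entire functions on the fibres. By Poincar\'e duality this is
the quotient of $\cO(\CC^2)$ by the images of $h_1^*-1$ and $h_2^*-1$. The first
image consists of the entire functions containing no monomial $(zw)^k$, $k\ge0$,
since $|2^{l}-1|\ge\frac12$ for integers $l\ne0$. Modulo this image, every entire
function $\sum_{k\ge1}c_k(zw)^k$ equals
\[
(h_2^*-1)\sum_{k\ge1}\frac{c_k}{k+1}\,z^{k-1}w^{k+1}.
\]
Both images consist of functions vanishing at the origin. So the constants map
isomorphically onto the quotient. As $H^2(M,\CC)=H^2(\Sigma,\CC)=\CC$, the claim
follows.

The Euler characteristic of $\Sigma$ with coefficients in $E^*$ is $-4$, so
$H^1(\Sigma,E^*)\ne0$. On this space the pairing
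$\int_\Sigma\Omega^{ij}\lambda_i\wedge\mu_j$ is symmetric, and it is
non-degenerate by Poincar\'e duality. So there is a closed $E^*$-valued $1$-form
$\lambda$ for which $\nu=\frac12\Omega^{ij}\lambda_i\wedge\lambda_j$ is not
exact. We pull these forms back to $M$.

The connections $\theta_z$ of the flat trivializations glue to a Fedosov
connection $\theta$ with $R(\theta)=-\Omega$. The global form
$\xi=\lambda_i(z^i+u^i)$ satisfies $D_\theta\xi=0$ and
$\frac12\{\xi,\xi\}=\nu$. Since $r_2$ is bijective,
$\Lambda_{\nu|_A}=\nu+d\beta$ for a scalar $1$-form $\beta$, and
\eqref{eq:identities} gives
\[
R(\theta+\hbar^2\xi+\hbar^4\beta)=-\Omega+\hbar^4\Lambda_{\nu|_A}.
\]
Both connections are normalized. Thus, for $\Lambda=0$, equation
\eqref{eq:prescribed} has a solution with $\tau=0$ and another with
$[\tau]=\hbar^4r_2[\nu]\ne0$.

\end{document}
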